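# The pregroup theorem for prees without long chains

Claude

*Autonomous unpublished manuscript*

## Introduction

Stallings [9] proved that each element of the universal group of a pregroup is represented by a reduced word, unique up to interleaving. He deduced that the pregroup embeds in that group. A structure satisfying only his first four axioms is called a *pree*, and it need not embed. His fifth axiom is the first of a sequence of ever weaker axioms $T_1,T_2,\dots$, studied by Kushner and Lipschutz.

The best embedding theorems known to us are the following; see the survey [2].

- Axiom $T_2$ suffices. This is due to Kushner and to Hoare [5], after Kushner and Lipschutz [6] had treated it with an extra axiom $K$.
- Axioms $T_3$ and $K$ together suffice [7].
- Baer's axioms $S_4$ and $S_5$ [1] together suffice. This is due to Gilman [3] and to Hoare.

How far along the sequence $T_n$ does the theorem survive? For the normal form we find the exact answer: it holds up to $n=3$, with no extra axiom, and fails at $n=4$. We prove it under one hypothesis that covers all three results above. Embedding survives longer: it holds for $n\le 7$ and fails for $n=14$. We have not been able to decide the cases $8\le n\le 13$.

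Minimal diagrams and the curvature formula are used as in Gilman [3]. The new step is to flip edges until a zigzag (Petrie path) of the diagram spells a word forbidden by $T_n$.

## 1. Definitions and statement of the theorems

**1.1. Definition.** A *pree* is a set $P$ with an element $1$, a map $x\mapsto x^{-1}$ and a partial multiplication, such that:

- (P1) $1x=x1=x$ for all $x$.
- (P2) $xx^{-1}=x^{-1}x=1$ for all $x$.
- (P3) If $xy$ is defined, so is $y^{-1}x^{-1}$, and it equals $(xy)^{-1}$.
- (P4) If $xy$ and $yz$ are defined, then $(xy)z$ is defined exactly when $x(yz)$ is, and the two are then equal.

The semigroup with generators $P$ and relations $x\cdot y=xy$ is a group, the *universal group* $U(P)$. We say that $P$ *embeds* if $P\to U(P)$ is injective. It *embeds fully* if, in addition, a relation $x\cdot y=z$ among elements of $P$ holds in $U(P)$ only when $xy$ is defined.

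We use [9, 2.1–2.3], whose proofs need only these axioms. They say that $(x^{-1})^{-1}=x$, that $x^{-1}(xy)=y$ and $(xy)y^{-1}=x$ whenever $xy$ is defined, and:

$(*)$ *If $xa$ and $a^{-1}y$ are defined, then $xy$ is defined exactly when $(xa)(a^{-1}y)$ is, and the two are then equal.*

**1.2. Definition.** A *word* is a nonempty finite sequence in $P$. A *reduction* replaces consecutive letters $x,y$ by $xy$. A *slide* replaces them by $xa,a^{-1}y$. In each case the products must be defined. Slides are reversible.

Write $X\approx Y$ if slides lead from $X$ to $Y$, and $X\to Y$ if slides and reductions do (possibly none). Call $X$ and $Y$ *joinable* if $X\to Z$ and $Y\to Z$ for some $Z$. Call $X$ *fully reduced* if no word $Y\approx X$ admits a reduction.

In a pregroup, reduced words are fully reduced, and on them $\approx$ is the interleaving relation [9, 2.7 and 2.11].

**1.3. Definition.** A *chain* is a word $(a_1,\dots,a_k)$ in which every $a_ia_{i+1}$ is defined but no $(a_ia_{i+1})a_{i+2}$ is defined. Axiom $T_n$ says:

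$(T_n)$ *There is no chain of length $n+3$.*

Pregroups are exactly the prees satisfying $T_1$. The formal inverse of a chain is a chain.

**1.4. Definition.** A *wheel* is a cyclic sequence $(s_1,\dots,s_m)$, $m\ge4$, of elements other than $1$, such that each $s_k^{-1}s_{k+1}$ is defined and is not $1$. A *hole* is a wheel with $m\le5$ in which no $s_{k-1}^{-1}s_{k+1}$ is defined. Axioms $S_4$ (which is $K$) and $S_5$ forbid holes with four and five terms respectively.

A wheel is *short* if it arises from a hole by inserting terms one at a time, each stage being a wheel. Our axiom is:

$(H)$ *No chain of length six has a subword $(s_{i-1}^{-1}s_i,\ s_i^{-1},\ s_j,\ s_j^{-1}s_{j+1})$ formed from a short wheel.*

Axiom $T_3$ implies $H$. So do $S_4$ and $S_5$ together, since there are then no short wheels.

We shall prove:

**(A)** *Suppose $P$ satisfies $H$; for instance, suppose it satisfies $T_3$. Then each element of $U(P)$ is represented by a fully reduced word, unique up to $\approx$.*

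**(B)** *If $P$ satisfies $T_7$, then $P$ embeds fully in $U(P)$.*

**(C)** *There are finite prees satisfying, respectively: $T_4$, with the conclusion of (A) false; $T_{11}$, without embedding fully; $T_{14}$, without embedding.*

Sections 2 and 3 contain the lemmas common to (A) and (B).

## 2. Lemmas on diagrams

**2.1. Definition.** The words $(x,x^{-1})$ and $(x,y,(xy)^{-1})$ are called *null*. Cyclic permutations and formal inverses of null words are null.

A *diagram* is a finite connected plane graph without loops, possibly with multiple edges. Every face, including the outer one, is bounded by a simple cycle. Oriented edges have labels in $P$, opposite orientations having inverse labels, and the boundary of each inner face has a null label. From now on "face" means inner face, and the *area* is the number of faces. Each simple cycle bounds a subdiagram.

A diagram is *for* $(X,Y)$ if its boundary consists of two paths, labelled $X$ and $Y$, from a vertex $o$ to another vertex $o'$. We call $o,o'$ the *corners*, and use $X,Y$ also for the paths. The diagram is *bad* if $X$ and $Y$ are not joinable. By $(*)$, a diagram with boundary of length at most three is bad exactly when its boundary label is not null.

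**2.2.** *If $X$ and $Y$ represent the same element of $U(P)$, there is a diagram for $(X,Y)$.*

*Proof:* Take two paths labelled $X$ with common ends. Join corresponding inner vertices by edges labelled $1$, and divide each resulting quadrilateral by a diagonal. This gives a diagram for $(X,X)$. Now $Y$ arises from $X$ by reductions and their inverses. Realize each of these by attaching a triangle to the second path. ∎

**2.3. Definition.** In a diagram without multiple edges, let $bc$ be an interior edge, lying in the faces $abc$ and $bcd$. Its *apexes* $a,d$ are distinct. By (P4), the product along $a,b,d$ is defined exactly when the product along $a,c,d$ is, and then they agree.

If these products are defined, we may *flip* $bc$: we replace it by an edge $ad$ labelled by their value. The result is a diagram with the same boundary and area. Otherwise we call $bc$ *rigid*. Thus $bc$ is rigid exactly when the label of the path $a,b,c,d$ is a chain.

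Until the end of Section 3, let $\mathcal M$ be one of the following two sets, assumed nonempty:

- (I) the diagrams of least area among all bad diagrams;
- (II) the diagrams of least area among bad diagrams with boundary of length at most three.

**2.4.** *Let $D\in\mathcal M$. Then $D$ has more than one face and no multiple edges. Every $3$-cycle bounds a face or is the boundary of $D$. Every interior vertex has degree at least four. Any flip of $D$ belongs to $\mathcal M$.*

*Proof:* A single face is not bad. A cycle of length at most three, other than the boundary, encloses a smaller diagram, so its label is null. It must therefore bound a face, or we could replace its inside by one face and lower the area.

A face of length two would have an interior edge, and deleting that edge would lower the area. So all faces are triangles.

Suppose the boundary has length two, with $X=(x)$ and $Y=(y)$. Deleting the edge $X$ leaves a smaller diagram for $((x_1,x_2),(y))$, where $x_1x_2=x$. This diagram is not bad, so $x=y$, a contradiction. Hence there are no $2$-cycles, and interior vertices have degree at least three.

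The neighbours of an interior vertex of degree three form a $3$-cycle that bounds no face. This cycle is therefore the boundary of $D$, and its label is null by $(*)$, a contradiction.

Finally, flips preserve boundary and area. ∎

## 3. Lemmas on chains

**3.1. Definition.** Let $v$ be an interior vertex of $D\in\mathcal M$. Its *star* is the union of the faces at $v$. The edges at $v$ are its *spokes*, and its neighbours $c_0,\dots,c_{m-1}$, in cyclic order, form its *rim*. Let $s_k$ be the label of the spoke from $v$ to $c_k$.

Call $v$ *saturated* if no sequence of flips that avoids its spokes increases its degree.

A flip of a rim edge inserts one vertex into the rim. A flip of an edge outside the star leaves the star unchanged. Since degrees are bounded, flips avoiding the spokes can always make $v$ saturated. It then remains saturated after further flips outside the star.

**3.2.** *Every rim edge lies in an arc $c_i,c_{i+1},\dots,c_j$ of the rim such that:*

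*(a) at least two rim vertices lie outside the arc;*

*(b) the label of the path $c_{i-1},c_i,v,c_j,c_{j+1}$ is a chain.*

*Proof:* Begin with the arc consisting of the given edge. Suppose the spokes strictly between $c_i$ and $c_j$ have been flipped away, so that $vc_ic_j$ is a face. If $vc_i$ or $vc_j$ can be flipped, flip it and lengthen the arc by one.

By 2.4 the degree of $v$ never falls below four. So the process stops, and (a) holds. At that point $vc_i$ and $vc_j$ are rigid, which is (b). ∎

The chain in (b) is $(s_{i-1}^{-1}s_i,\ s_i^{-1},\ s_j,\ s_j^{-1}s_{j+1})$. It depends only on the original star, so we may undo the flips just made. We call it the *central chain* of the arc.

Now let $v_1v_2$ be a rim edge, taken in either direction, and put $v_0=v$. As long as $v_kv_{k+1}$ is an interior edge, let $v_{k+2}$ be its apex other than $v_{k-1}$. This defines the *zigzag* leaving the star through $v_1v_2$.

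**3.3.** *Let $v$ be saturated. After suitable flips outside the star, each of the edges $v_1v_2$, $v_2v_3$, $v_3v_4$ that exists and is interior is rigid. Moreover $v_3$, if it exists, is not in the star.*

*Proof:* First, $v_3\neq v$. If $v_3$ were on the rim, the $3$-cycles $vv_1v_3$ and $vv_2v_3$ would bound faces, and $v$ would have degree three. So $v_3$ is not in the star, and neither are the edges $v_2v_3$ and $v_3v_4$.

Among the diagrams obtained by flips outside the star, choose one that maximizes $(\deg v_1,\deg v_2)$ lexicographically.

- A flip of $v_1v_2$ would increase $\deg v$, contrary to saturation.
- A flip of $v_2v_3$ would increase $\deg v_1$.
- A flip of $v_3v_4$ would increase $\deg v_2$. It would not decrease $\deg v_1$, since $v_1\ne v_3,v_4$.

So none of these flips is possible. ∎

**3.4.** *Let $v$ be saturated, and take an arc as in 3.2. Apply 3.3 separately to the rim edges $c_jc_{j+1}$ and $c_ic_{i-1}$, so directed. Suppose that the first $f$ of the edges $v_1v_2,v_2v_3,v_3v_4$ are interior in the first case, and the first $b$ in the second. Then the central chain lies in a chain of length $4+f+b$.*

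*Proof:* The first zigzag gives a chain of length $f+2$ that begins with the last two letters of the central chain. The inverse of the second gives a chain of length $b+2$ that ends with its first two letters. Splice the three words along these overlaps. Any three consecutive letters of the result lie in one of the three chains. ∎

The two zigzags in 3.4 may lie in different diagrams. Only their labels are combined.

## 4. The principal theorems

**4.1.** *Let $\mathcal M$ be the set (I), and let $D\in\mathcal M$ be a diagram for $(X,Y)$. The following statements hold, as do those obtained by exchanging $X$ and $Y$.*

*(a) There is no simple path $Z\ne X$ from $o$ to $o'$ whose label satisfies $X\to Z$.*

*(b) No interior edge joins two vertices of $X$.*

*(c) Vertices of $X$ other than the corners have degree at least four.*

*(d) An interior vertex has at most two neighbours on $X$, and if it has two, they are consecutive.*

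*(e) No edge has label $1$.*

*Proof:* (a) By planarity, the common vertices of $Z$ and $Y$ occur in the same order on both paths. Between successive common vertices, the two paths either coincide or bound a proper subdiagram, which is not bad. So $Z$ and $Y$ are joinable. If $X\to Z$, then $X$ and $Y$ are joinable too.

(b) Such an edge, with label $z$, and a subpath $W$ of $X$ would bound a proper subdiagram. Then $W\to(z)$, contrary to (a).

(c) A vertex of degree two gives a reduction of $X$, contrary to (a). At a vertex of degree three, the third neighbour is not on $X$, by (b). This gives a slide of $X$, again contrary to (a).

(d) Suppose an interior vertex is adjacent to both ends of a subpath $W$ of $X$ of length at least two. Let $V$ be the path of length two through it. Then $W$ and $V$ bound a proper subdiagram $E$, which has at least two faces. So $W\to Z$ and $V\to Z$ for some word $Z$.

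If $Z$ has length two, then $V\approx Z$. Hence $W\to V$, contrary to (a).

If $Z=(z)$, the product along $V$ is $z$, by $(*)$. Replace $E$ by one triangle with sides $V$ and $z$. This gives a smaller diagram for a pair $(X',Y)$ with $X\to X'$. So $X$ and $Y$ are joinable, a contradiction.

(e) Suppose $bc$ has label $1$. If $bcx$ is a face and $bx$ is interior, then $bx$ can be flipped, by (P1). This lowers $\deg b$ and keeps $bc$. Repeat until no such edge $bx$ remains. Then $b$ is a boundary vertex of degree at most three, and of degree two if $bc$ is a boundary edge.

By (c), $b$ is a corner. Likewise $c$ is a corner. By (b), $bc$ is a boundary edge, say the whole of $Y$. Once $\deg b=2$, the face on $bc$ has its three vertices on $X$. By (b) it is the whole diagram, contrary to 2.4. ∎

**4.2. Theorem (A).** *Let $P$ be a pree satisfying $H$. Then any two words representing the same element of $U(P)$ are joinable. Every element of $U(P)$ is represented by a fully reduced word, and two fully reduced words $X,Y$ represent the same element if and only if $X\approx Y$.*

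*Proof:* A shortest representative is fully reduced. Slides preserve the element represented, and joinable fully reduced words are $\approx$ equivalent. So, by 2.2, it suffices to show that there are no bad diagrams. Suppose there are, and let $\mathcal M$ be the set (I).

Euler's formula gives, for each member of $\mathcal M$,
$$\sum_{u\text{ interior}}(6-\deg u)+\sum_{u\text{ on the boundary}}(4-\deg u)=6 .$$
By 4.1(c), only the corners contribute positively to the second sum, and they contribute at most $4$ in all. So some interior vertex has degree at most five.

Choose $D\in\mathcal M$ and an interior vertex $v$ with $\deg v$ as small as possible. No spoke can be flipped. By 2.4 and 4.1(e), the spoke labels form a hole. Now saturate $v$. Its spoke labels then form a short wheel, again by 4.1(e).

By 4.1(d), the rim contains at most one edge of $X$ and at most one edge of $Y$. Apply 3.2 to a rim edge, choosing one on the boundary if there is one.

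*Case 1: both $c_{i-1}c_i$ and $c_jc_{j+1}$ are interior edges.* Then 3.4 applies with $f=b=1$.

*Case 2: one of them, say $c_{i-1}c_i$, is a boundary edge.* Then the arc contains another boundary edge. One of these two edges lies on $X$ and the other on $Y$. By 4.1(d), their ends are the only boundary vertices on the rim.

By 3.2(a), $c_{j+1}$ is none of these ends, so it is an interior vertex. In the zigzag through $c_jc_{j+1}$, the edges $v_1v_2$ and $v_2v_3$ are therefore interior. So 3.4 applies with $f=2$ and $b=0$.

In both cases the central chain lies in a chain of length six, contrary to $H$. ∎

**4.3. Corollary.** *A pree satisfying $H$ embeds fully, and its fully reduced words are exactly the shortest representatives of the elements of $U(P)$.*

*Proof:* For the first assertion, apply 4.2 and $(*)$ to pairs of words of total length at most three. For the second, note that slides preserve length. ∎

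**4.4. Theorem (B).** *A pree satisfying $T_7$ embeds fully in its universal group.*

*Proof:* Otherwise, by 2.2, the set (II) is nonempty. Take it as $\mathcal M$, and let $D\in\mathcal M$. By 2.4 the boundary of $D$ is a triangle $pqr$, and the third vertex $v$ of the face on $pq$ is interior.

Saturate $v$; the boundary edge $pq$ remains on its rim. The vertex $r$ is not on the rim, for otherwise $vpr$ and $vqr$ would bound faces and $v$ would have degree three.

Apply 3.2 to the edge $pq$, and apply 3.3 to $v_1v_2=c_jc_{j+1}$. The vertex $v_2$ is on the rim but outside the arc, so it is none of $p,q,r$. Hence $v_1v_2$ and $v_2v_3$ are interior edges.

Suppose $v_3v_4$ is a boundary edge. Since $v_3$ is not on the rim, $v_3=r$ and $v_4\in\{p,q\}$. Then $vv_2v_4$ is a $3$-cycle through an interior vertex, so it bounds a face. Thus $v_4$ is next to $v_2$ on the rim. As $v_4\ne v_1$, we get $v_4=c_{j+2}$. But $c_{j+2}$ lies outside the arc by 3.2(a), while $p$ and $q$ lie in it. So $v_3v_4$ is interior.

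The same argument applies to $c_ic_{i-1}$. Hence 3.4 applies with $f=b=3$. It gives a chain of length ten, contrary to $T_7$. ∎

## 5. Examples

**5.1.** Let $L$ be a finite complex of triangles, without loops, in which two edges lie together in at most one triangle. Suppose that any three triangles forming a cycle round a vertex are faces of a tetrahedron whose four faces belong to $L$.

Let $P(L)$ consist of $1$ and the oriented edges of $L$. Besides the products required by (P1) and (P2), define the product of two consecutive sides of a triangle to be the third side.

This is a pree. Axiom (P3) is clear. So is (P4), unless $x,y,z$ is an edge path along two different triangles. In that case either triple product is defined only if a third triangle closes a cycle round a vertex, and the tetrahedron then gives (P4). Paths that are homotopic in $L$ with fixed ends have the same value in $U(P(L))$.

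A chain of length at least four contains no letter $1$. It is an edge path in which each two consecutive edges span a triangle, and successive triangles are distinct and not in a common tetrahedron.

When $L$ is a disc, such paths are its zigzags. Each *angle*, meaning a face together with one of its vertices, determines one maximal zigzag up to reversal. So a list of maximal zigzags is complete once it passes through every angle. We write paths as strings of vertices.

**5.2.** For a disc of four triangles round a vertex, $P(L)$ satisfies $T_2$ but not $S_4$. Three consecutive boundary edges form a reduced word that equals a single letter in the universal group. So "fully reduced" cannot be replaced by "reduced" in (A).

Gilman's pree $\{0,\pm(1,0),\pm(0,1),\pm(1,1)\}\subset\mathbb Z^2$ satisfies $S_4$ and $S_5$ [3]. It satisfies no $T_n$, since $(1,0),(0,1),(1,0),\dots$ is a chain.

Unite these two prees along their identity elements. Every wheel, and every chain of length at least four, lies in one of the two parts. So the union satisfies $H$, although it satisfies neither $S_4$ nor any $T_n$.

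**5.3.** *The normal form fails for $T_4$.* Let $L$ be the disc with boundary $pqrs$ and triangles
$$pqa,\quad qab,\quad qrb,\quad rsb,\quad sab,\quad spa .$$
Its maximal zigzags are
$$spaqbrs,\quad qpasbrq,\quad pqabsr,\quad psabqr ,$$
which account for all $18$ angles. None has seven edges, so $P(L)$ satisfies $T_4$.

The words $pqr$ and $psr$ are reduced and represent the same element. A nontrivial slide of $pqr$ would need an edge at $q$ that spans a triangle with $pq$ and also with $qr$, and there is none. The same holds for $psr$. So both words are fully reduced, and they are not equivalent.

**5.4.** *Full embedding fails for $T_{11}$.* Take the disc with boundary $pqr$ made of the quadrilateral $pedr$ and the triangles
$$pqa,\quad qab,\quad qbc,\quad qrc,\quad pae,\quad abe,\quad bde,\quad bcd,\quad rcd .$$
Form $L$ by replacing the quadrilateral with the four faces of a tetrahedron on $p,e,d,r$. The only cycles of three triangles round a vertex lie in this tetrahedron, so 5.1 applies.

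The diagonals $pd$ and $er$ lie only in the tetrahedron. So they can occur only at the ends of a chain, where they may be exchanged for sides of the quadrilateral. It therefore suffices to list the maximal zigzags of the original disc, which turn along two consecutive sides of each face they meet. They are
$$pqabedrcqbaepr,\qquad rqcbdepaqbcdrp,\qquad qpaebdcrq .$$
These have $13$, $13$ and $8$ edges, and account for all $31$ angles. So $P(L)$ satisfies $T_{11}$.

The product of the edges $pq$ and $qr$ is undefined, yet in the universal group it equals the edge $pr$.

**5.5.** *Embedding fails for $T_{14}$.* Take the bipyramid with poles $N,S$ over the pentagon $pqabc$. Cut it open along $pq$, obtaining a disc $L$ bounded by two different edges from $p$ to $q$. Every interior vertex has degree at least four, so 5.1 applies.

The maximal zigzags are
$$pqSabNcpSqaNbcSpq$$
and the one obtained from it by exchanging $N$ and $S$. Each has $16$ edges, and together they account for all $30$ angles. So $P(L)$ satisfies $T_{14}$. The two boundary edges are distinct elements of $P(L)$ with the same image in the universal group.

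Spheres cut along an edge are a known source of non-embeddable partial groups; see [4]. It is also known that this bipyramid, before cutting, has a single zigzag; see [8].

Examples 5.3–5.5 prove (C). Thus the normal form theorem holds for all $T_n$-prees exactly when $n\le3$. The largest $n$ that guarantees full embedding lies between $7$ and $10$, and the largest that guarantees embedding lies between $7$ and $13$. We leave these last two values open.
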